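\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\nrd}{\mathrm{nrd}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Anticyclotomic Special Values Modulo $\lambda$ Without Ratner's Theorem}
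\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This article gives an elementary proof of Hamieh's theorem on the $\lambda$-adic valuation of the Gross-Zagier sums attached to a Hilbert modular newform of parallel weight two and to ring class characters of $\cP$-power conductor. The original proof rests on the uniform distribution theorem of Cornut and Vatsal, and hence on Ratner's theorems. We rule out the relevant linear relation directly, by induction on its length and the pigeonhole principle. The argument also turns Hamieh's upper bound for the valuation into an exact formula.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Consider an elliptic curve over $\mathbb{Q}$ and the anticyclotomic $\mathbb{Z}_p$-extension of an imaginary quadratic field. Mazur conjectured that the central values of the twisted $L$-functions in this tower are generically non-zero when the sign of the functional equation is $+1$. Vatsal \cite{vatsal1} proved cases of this in 2002, by applying Ratner's theorems \cite{ratner} to CM points on a definite quaternion algebra. A year later he studied the same values modulo a prime $\lambda$ \cite{vatsal2}.

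Cornut and Vatsal \cite{cv1,cv2} then carried the distribution of CM points and the non-vanishing theorem over to totally real fields, and in 2013 Hamieh \cite{hamieh} did the same for the results modulo $\lambda$. The difficult part of Hamieh's proof is imported from \cite{cv1}. The related work \cite{ch,hung,bhty} also depends on Ratner's theorems. Shah \cite{shah} has proved the orbit closure theorem directly for products of compact quotients of $SL_2$, using minimal sets and an analysis of singular orbits. His uniform distribution theorem still assumes Ratner's classification of measures. Our object is to prove Hamieh's theorem without classifying orbit closures or measures, and without any ergodic theorem.

We now describe the results; full definitions are given in Sections 1, 2 and 4. Let $K/F$ be a CM extension, and let $\cP$ be a prime of $F$ of norm $q$ above an odd prime $p$. A Hilbert newform of parallel weight two and level $\cN$, with Hecke eigenvalues $a_v$, gives a function $\theta$ on $B^*\backslash\hat B^*$ for a totally definite quaternion algebra $B\supset K$. Its values lie in an $l$-adic ring $E_l$ with maximal ideal $\lambda$. As in \cite[Section 6]{hamieh}, we assume throughout that
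\begin{equation}\label{unit}
a_{v_0}\text{ is a $\lambda$-adic unit for some prime $v_0\nmid\cN$ which is inert in }K.
\end{equation}
Let $\nu$ be the largest integer such that $\theta$ is Eisenstein modulo $\lambda^\nu$. Hamieh's constant $\mu$ satisfies $\nu\le\mu-1$ (Lemma \ref{numu}). Let $G(n)$ be the ring class group of conductor $\cP^n$, let $G_2\subset G_1\subset G_0$ be the usual finite subgroups of $\varprojlim G(n)$, and let $\cR$ represent $G_0/G_1$, with lifts $\tilde\tau\in\hat K^*$ of its elements. Finally, let $\theta_{m,\cD}$ be the function obtained from $\theta$ by raising the level at $\cP$ and at the primes ramified in $K$.

\begin{theorem}\label{main}
Let $l$ be any prime, $\chi_0$ any character of $G_0$, and $H'$ any compact open subgroup of $\hat B^*$. If $n\gg0$, then for every $g\in\hat B^*$ of conductor $\cP^n$ with respect to $H'$ there is a $t\in\hat K^*$ such that
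$$\sum_{\tau\in\cR}\chi_0(\tau)\,\theta_{m,\cD}(\tilde\tau tg)\not\equiv0\mod q^m\lambda^{\nu+1}.$$
\end{theorem}

Take for $H'$ the level $H_{m,\cD}$ of $\theta_{m,\cD}$, and put $x=[g]$ and $y=[tg]$. This gives the main theorem of \cite{hamieh}, Theorem 6.10, in both of its cases. Indeed $q=p$ there, and the modulus is $\lambda^\mu$ if $l\neq p$ and $p^m\lambda^\mu$ if $l=p$.

The theorem is applied to the Gross-Zagier sums
$$\mathrm{a}(x,\chi)=\sum_{\sigma\in G(n)/G_2}\chi(\sigma)\theta(\sigma.x).$$
We write $\Tr$ for the trace from $E_l[\chi]$ to $E_l$.

\begin{corollary}\label{cor}
Suppose that $l\ne p$, that $F_\cP=\mathbb{Q}_p$, and that $\chi_0$ is trivial on $G_2$. Let $n\gg0$, let $\chi$ be any primitive character of $G(n)$ inducing $\chi_0$, and let $x$ be any standard CM point of conductor $\cP^n$. Then
$$\ord_\lambda\mathrm{a}(x,\chi)=\nu\le\mu-1,$$
and $\ord_\lambda\Tr(\mathrm{a}(y,\chi))=\nu$ for some $y\in G(n).x$.
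\end{corollary}

This covers the characters and points treated in \cite{hamieh}. The characters there are built from faithful characters of $G(n)/G_0$, which exist for large $n$ only if $F_\cP=\mathbb{Q}_p$. The points there are taken to be the conjugates of one explicit point, and these are standard in the sense of Definition \ref{cm}. In the introduction of \cite{hamieh} the bound on the trace is printed with $x$ in place of $y$. What is proved and used there is the version with a conjugate $y$, and that is the version we assert.

The new part of the proof is Section 3, and its idea is as follows. If Theorem \ref{main} fails, a sum $f_1+\dots+f_r$ vanishes on large spheres in a product of $r$ compact quotients of $SL_2(F_\cP)$. The pigeonhole principle gives many pairs of nearby points with the same last coordinate. Unipotent matrices move the two points of a pair apart, and subtracting the two relations eliminates $f_r$. We then use induction on $r$.

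Several ingredients are borrowed. The shearing of nearby points in one fibre goes back to Ratner \cite{joinings}; see also the lemma of Margulis in \cite[Section 2]{shah}. Lemma \ref{apart} is a simple case of the polynomial argument of Dani and Margulis \cite{dm}, and Benoist and Quint \cite{bq} likewise combine a drift argument with an estimate near the diagonal. Proving linear independence in place of equidistribution is in the spirit of Sinnott \cite{sinnott}. The arithmetic reductions in Sections 2, 4 and 5 adapt those of \cite{vatsal1,cv1,cv2,hamieh}, and we prove them in full.

\section{Preliminaries and Notation}

Let $F$ be totally real, and let $K/F$ be a totally imaginary quadratic extension with discriminant $\cD$ and quadratic character $\eta$. A hat denotes tensor product with $\hat{\mathbb{Z}}$. Put $L=F_\cP$, with ring of integers $\fo$ and uniformizer $\varpi$, and normalize $|\varpi|=1/q$. Let $\cD'$ be the product of the primes $\cQ\ne\cP$ dividing $\cD$.

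Let $\pi$ be the automorphic representation of a cuspidal Hilbert newform of parallel weight two, trivial central character and level $\cN=\cP^\delta\cN'$, where $\cN'$ is prime to $\cP\cD$. The ring $E_l$ is the ring of integers of a finite extension of $\mathbb{Q}_l$ containing the $a_v$, the values of $\chi_0$ and the $p$-th roots of unity. The setting of \cite{hamieh} consists of the following objects, and we use only the properties listed here.
\begin{enumerate}
\item A totally definite quaternion algebra $B\supset K$ over $F$, split at the finite places prime to $\cN'$.
\item An order $R\subset B$ which is maximal away from $\cN$ and is an Eichler order of level $\cP^\delta$ at $\cP$. We put $H=\hat R^*$.
\item A function $\theta:B^*\backslash\hat B^*/\hat F^*H\to E_l$ which is non-zero modulo $\lambda$ and belongs to the Jacquet-Langlands transfer of $\pi$. Thus $T_v\theta=a_v\theta$ for $v\nmid\cN$.
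\end{enumerate}
The group $\hat B^*$ acts on functions by $(h.\phi)(g)=\phi(gh)$, and $\phi$ is smooth if its stabilizer is open. A superscript $1$ denotes elements of reduced norm one. We need three classical facts \cite[Chapter III]{vig}: $\nrd(B^*)$ is the group of totally positive elements of $F^*$; $B^1$ is discrete and cocompact in $\hat B^1$; and $B^1B_v^1$ is dense in $\hat B^1$ if $B_v$ is split (strong approximation).

Write $O_{K_\cP}=\fo\omega+\fo$. We identify $B_\cP$ with $\mathrm{End}_L(K_\cP)=M_2(L)$ using the basis $(\omega,1)$, so that $K_\cP$ acts by multiplication. We shall use the matrices
$$\omega=\begin{pmatrix}\omega+\bar\omega&1\\-\omega\bar\omega&0\end{pmatrix},\quad u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad d=\begin{pmatrix}\varpi&0\\0&\varpi^{-1}\end{pmatrix},\quad w_\cP=\begin{pmatrix}0&1\\\varpi^\delta&0\end{pmatrix}.$$
After translating $\theta$ and conjugating $R$ by an element of $B_\cP^*$, which only relabels the CM points, we may assume that $R_\cP=\smat{\fo}{\fo}{\varpi^\delta\fo}{\fo}$. By the theory of newforms \cite{cas}, the group $R_\cP^*$ fixes exactly one line in $\pi_\cP$, and the units of an Eichler order of smaller level fix no non-zero vector. Hence
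\begin{equation}\label{new}
w_\cP.\theta=\pm\theta,\qquad\text{and}\qquad\sum_{b\in\fo/\varpi}u(b/\varpi).\theta=0\ \text{ if }\delta\ge2,
\end{equation}
since $w_\cP$ normalizes $R_\cP^*$ and the sum is a trace to level $\cP^{\delta-1}$.

\begin{definition}
A function on $B^*\backslash\hat B^*$ is Eisenstein if it is fixed by $\hat B^1$. We denote by $\nu$ the largest integer such that $\theta$ is Eisenstein modulo $\lambda^\nu$.
\end{definition}

This integer exists because $\pi_\cP$ is infinite dimensional. To define $\mu$, choose an ideal $\mathcal{C}$ such that $\nrd(H)$ contains every element of $\hat O_F^*$ congruent to $1$ modulo $\mathcal{C}$. Let $S$ be the set of primes $v\nmid\cN\cD$ having a totally positive generator congruent to $1$ modulo $\mathcal{C}$, and let $q_v$ be the norm of $v$. Then $\mu$ is the least integer such that $a_v\not\equiv1+q_v\bmod\lambda^\mu$ for some $v\in S$.

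\begin{lemma}\label{numu}
We have $\nu\le\mu-1$.
\end{lemma}
\begin{proof}
For $v\in S$, a uniformizer of $F_v$, viewed as an idele, lies in $\nrd(B^*)\nrd(H)$. So $T_v\theta(g)$ is a sum of $1+q_v$ values of $\theta$ on $B^*g\hat B^1H$. It follows that $a_v\theta\equiv(1+q_v)\theta\bmod\lambda^\nu$, and $\theta$ takes a unit value.
\end{proof}

We also record a well-known special case of a theorem of Tits.

\begin{lemma}\label{tits}
For any finite place $v$, an unbounded open subgroup $V$ of $SL_2(F_v)$ is the whole group.
\end{lemma}
\begin{proof}
Define $d$ as above, with a uniformizer of $F_v$. The group $V$ contains a principal congruence subgroup $U$, which is normal of finite index in $SL_2(O_{F_v})$. By the Cartan decomposition, $V$ contains $k_1d^ik_2$ and $k_1d^jk_2$ for some $k_1,k_2\in SL_2(O_{F_v})$ and $i\ne j$. Then $k_1^{-1}Vk_1$ contains $U$ and $d^{i-j}$. It therefore contains all upper and lower unipotent matrices, and these generate $SL_2(F_v)$.
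\end{proof}

\section{CM Points and Ring Class Groups}

Put $O_n=O_F+\cP^nO_K$. Class field theory identifies $G(n)=\hat K^*/K^*\hat O_n^*$ with the Galois group of the ring class field of conductor $\cP^n$. The group $G(\infty)=\varprojlim G(n)$ is the product of its finite torsion subgroup $G_0$ and a copy of $\mathbb{Z}_p^{[L:\mathbb{Q}_p]}$. Let $G_1\subset G_0$ consist of the elements represented by an idele with trivial $\cP$-component, and let $G_2$ be the image of $\hat F^*$. Since every ideal class of $F$ contains an ideal prime to $\cP$, we have $G_2\subset G_1$. For $\cQ\mid\cD'$, let $\sigma_\cQ\in G_1$ be the class of a uniformizer of $K_\cQ$. We fix a set $\cR\ni1$ of representatives for $G_0/G_1$, and lifts $\tilde\tau\in\hat K^*$ with $\tilde1=1$.

\begin{definition}\label{cm}
Let $H'\subset\hat B^*$ be a compact open subgroup. An element $g\in\hat B^*$, or the CM point $[g]\in K^*\backslash\hat B^*/H'$, has conductor $\cP^n$ with respect to $H'$ if $\hat K^*\cap gH'g^{-1}=\hat O_n^*$. When $H'=H$, we call such a point standard if $g$ can be chosen with $g_\cP\in K_\cP^*\,\diag(\varpi^n,1)$.
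\end{definition}

The group $G(n)$ acts on these points by left multiplication. In our coordinates, the point chosen at the end of \cite[Section 2]{hamieh} has $\cP$-component $\diag(\varpi^n,1)$.

\begin{lemma}\label{shape}
Given $H'$, there is a compact set $\mathcal{B}\subset\hat B^*$ such that every $g$ of conductor $\cP^n$ lies in $\hat K^*d^j\mathcal{B}$ for some $j\ge0$. Moreover $j\to\infty$ as $n\to\infty$, uniformly in $g$.
\end{lemma}
\begin{proof}
Let $v\ne\cP$. Then $g_v^{-1}O_{K_v}^*g_v$ lies in the projection of $H'$ to $B_v^*$, which is compact. The conjugacy class of a non-central element of $O_{K_v}^*$ is closed and homeomorphic to $K_v^*\backslash B_v^*$, so $g_v$ lies in a fixed compact set modulo $K_v^*$. For almost all $v$, both maximal orders $R_v$ and $g_vR_vg_v^{-1}$ contain $O_{K_v}$. Then $g_v\in K_v^*R_v^*$, because fractional ideals of $O_{K_v}$ are principal.

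Every lattice in $K_\cP$ is a $K_\cP^*$-multiple of an order $\fo\varpi^i\omega+\fo$. Thus $g_\cP$ lies in some $K_\cP^*\diag(\varpi^i,1)GL_2(\fo)$, and we take $j=\lfloor i/2\rfloor$. Finally, each set $\hat K^*d^j\mathcal{B}$ meets finitely many double cosets $\hat K^*gH'$, and the double coset determines $\hat K^*\cap gH'g^{-1}$.
\end{proof}

\begin{lemma}\label{lattices}
Let $\phi$ be a smooth function on $B^*\backslash\hat B^*$, and let $t\in\hat K^*$. There are discrete cocompact subgroups $\Gamma_\tau\subset SL_2(L)$, for $\tau\in\cR$, such that the function $h\mapsto\phi(\tilde\tau th)$ on $SL_2(L)$ is left invariant under $\Gamma_\tau$, and $\Gamma_\tau\cap\Gamma_{\tau'}\subset K_\cP$ whenever $\tau\ne\tau'$.
\end{lemma}
\begin{proof}
Let $V$ be a compact open subgroup of the prime-to-$\cP$ part of $\hat B^1$ which fixes $\phi$. Let $\Gamma_\tau$ be the projection to $SL_2(L)$ of $(\tilde\tau t)^{-1}B^1(\tilde\tau t)\cap(V\times SL_2(L))$. It is discrete and cocompact, and it leaves the function invariant.

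Put $s=(\tilde\tau/\tilde\tau')_\cP$. An element of $\Gamma_\tau\cap\Gamma_{\tau'}$ outside $K_\cP$ gives a $\gamma\in B\smallsetminus K$ with $s\gamma s^{-1}\in B$. Write $B=K\oplus KJ$, where $Jx=\bar xJ$ for $x\in K$, and write $\gamma=x+yJ$ with $y\ne0$. Then $s\gamma s^{-1}=x+(s/\bar s)yJ$, so $s/\bar s\in K$. By Hilbert's Theorem 90, $s\in K^*L^*$. Since $L^*$ maps into $G_2$, we get $\tau/\tau'\in G_1$, that is, $\tau=\tau'$.
\end{proof}

\section{Linear Relations Along Torus Orbits}

In this section $\cG=SL_2(L)$, and $A$ is any abelian group. The following local statement takes the place of the theorem of Cornut and Vatsal.

\begin{theorem}\label{indep}
Let $\Gamma_1,\dots,\Gamma_r$ be discrete cocompact subgroups of $\cG$ such that $\Gamma_i\cap\Gamma_j\subset K_\cP$ for $i\ne j$. Let $f_i:\Gamma_i\backslash\cG\to A$ be locally constant functions, not all constant. Then for every $n\gg0$ there is a $t\in K_\cP^1$ with $\sum_if_i(td^n)\ne0$.
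\end{theorem}

We give vectors and matrices the maximum norm, and we give $L$ the Haar measure for which $\fo$ has measure one. For $0<\epsilon<1$, let $U(\epsilon)$ be the compact open subgroup $\{g\in\cG:|g-1|\le\epsilon\}$. Each of its elements has an Iwahori factorization, as a product of an upper unipotent, a diagonal and a lower unipotent element of $U(\epsilon)$, in that order. The map $h\mapsto dhd^{-1}$ contracts the first factor, and $h\mapsto d^{-1}hd$ contracts the third. We shall also use the identity
\begin{equation}\label{shear}
u(-t)\,g\,u(t)=\begin{pmatrix}g_{11}-g_{21}t&\ g_{12}+(g_{11}-g_{22})t-g_{21}t^2\\g_{21}&g_{22}+g_{21}t\end{pmatrix}.
\end{equation}

We begin with two lemmas about a single discrete cocompact subgroup $\Gamma\subset\cG$.

\begin{lemma}\label{one}
Let $f:\Gamma\backslash\cG\to A$ be locally constant and non-constant. For all large $C$:
\begin{enumerate}
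\item[(a)] $f$ is non-constant on $\{yu(t):|t|\le C\}$ for every $y$;
\item[(b)] the function $y\mapsto f(yu(\xi))-f(y)$ is non-constant whenever $|\xi|\ge C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $U=U(\epsilon)$ fix $f$. For $x\in\Gamma\backslash\cG$ put $Z_n=xUd^nU$. The Iwahori factorization gives $Z_nd\subset Z_{n+1}$. There are only finitely many $U$-invariant subsets of $\Gamma\backslash\cG$, so comparing volumes gives $Z_nd=Z_{n+1}$ for large $n$, and then $Z_nd^i=Z_n$ for some $i>0$. By Lemma \ref{tits}, $Z_n=\Gamma\backslash\cG$ for large $n$. One $n$ serves for all $x$, as there are finitely many sets $xU$. Since $Z_n\subset xd^nu(\varpi^{-2n}\fo)U$, we conclude by taking $x=yd^{-n}$.

(b) The $h\in\cG$ for which $h.f-f$ is constant form an open subgroup, on which $h\mapsto h.f-f$ is a homomorphism to $A$. As $\cG$ is perfect and $f$ is non-constant, this subgroup is proper. By Lemma \ref{tits} it is bounded.
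\end{proof}

\begin{lemma}\label{apart}
Let $x\ne x'$ be points of $\Gamma\backslash\cG$, and let $\Omega\subset\cG$ be compact. Then
$$\vol\{w\in\Omega:\ x'wd^n\in xwd^nU(\epsilon)\}\to0\quad\text{as }\epsilon\to0,$$
uniformly in $n\ge0$.
\end{lemma}
\begin{proof}
We may assume that $\Omega=\Omega u(\fo)$. By compactness, there is an $\epsilon_1$ such that $U(\epsilon_1)$ acts freely on $\Gamma\backslash\cG$ and $x'w\notin xwU(\epsilon_1)$ for all $w\in\Omega$. Let $\epsilon<\epsilon_1$, and fix $w\in\Omega$. For each $g\in\cG$ with $x'w=xwg$, consider the matrix polynomial
$$P_g(s)=d^{-n}u(-s)\,g\,u(s)d^n-1,$$
which has degree at most two. By Fubini's theorem, it is enough to show that
$$I=\{s\in\fo:\ |P_g(s)|\le\epsilon\text{ for some such }g\}$$
has measure at most $2q(\epsilon/\epsilon_1)^{1/2}$.

By freeness, for each $s$ there is at most one $g$ with $|P_g(s)|\le\epsilon_1$. No $g$ satisfies this inequality on all of $\fo$, since (\ref{shear}) at $s=0$ and $s=1$ would give $g\in U(\epsilon_1)$. So $I$ is covered by disjoint balls $J\subsetneq\fo$, each maximal for the property that some $P_g$ is bounded by $\epsilon_1$ on it.

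Fix such a pair $(J,g)$. Let $J'\supset J$ be the next larger ball, and let $T$ be its radius, so that $J$ has measure $T/q$. If $I\cap J$ had three points at mutual distances greater than $T(\epsilon/\epsilon_1)^{1/2}$, Lagrange interpolation would give $|P_g|\le\epsilon_1$ on $J'$, contrary to maximality. Hence $I\cap J$ has measure at most $2T(\epsilon/\epsilon_1)^{1/2}$. Summing over $J$ gives the bound.
\end{proof}

We return to the setting of Theorem \ref{indep}. Put $X=\prod_i\Gamma_i\backslash\cG$, with base point $z=(\Gamma_i)_i$, and put $f(y)=\sum_if_i(y_i)$. The group $\cG^r=SL_2(L^r)$ acts on $X$, and $\cG$ acts diagonally. Consider the open and closed sets
$$Y_N(f)=\{y\in X:\ f(yu(t))=f(y)\text{ for all }t\in L\text{ with }|t|\le N\},$$
which decrease with $N$. Fix $U_0=U(q^{-k})$ so small that it meets every $\Gamma_i$ trivially. For $E\subset X$ open and closed, let $\bP_n(E)$ be the proportion of $\kappa\in U_0$ for which $z\kappa d^n\in E$, and let $\bP(E)=\limsup_n\bP_n(E)$. Note that for fixed $N$ and large $n$, the set $U_0d^n$ and the measure $\bP_n$ are invariant under right multiplication by all $u(t)$ with $|t|\le N$.

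\begin{proposition}\label{rare}
We have $\bP(Y_N(f))\to0$ as $N\to\infty$.
\end{proposition}
\begin{proof}
We use induction on $r$. The case $r=1$ follows from Lemma \ref{one}(a). Let $r\ge2$. A constant $f_i$ can be dropped, so we may assume that none is constant. Let $\rho>0$. We shall show that $\bP(Y_N(f))\le5\rho$ for some $N=q^{2j}$.

\smallskip
\emph{Step 1: shorter relations are rare.} Let $C\ge1$ satisfy Lemma \ref{one}(b) for every $f_i$. Put
$$\Xi=\{\xi\in L^{r-1}\times\{0\}:\ C\le|\xi|\le q^2C\},\qquad f_\xi(y)=f(yu(\xi))-f(y).$$
As $\Xi$ is compact, there are only finitely many functions $f_\xi$ with $\xi\in\Xi$. Each is a sum of functions on the first $r-1$ factors, not all constant. By induction, there is an $N_0\ge1$ such that $D=\bigcup_{\xi\in\Xi}Y_{N_0}(f_\xi)$ satisfies $\bP(D)\le\rho$.

Call a ball in $L$ \emph{heavy} for $y$ if $yu(t)\in D$ for at least a third of its points $t$. Let $D_N$ be the set of $y$ for which some ball $\{|t|\le T\}$ with $1\le T\le N$ is heavy. For any $y$, the set $\{|t|\le N:yu(t)\in D_N\}$ is a union of heavy balls, and the maximal ones are disjoint. Its measure is therefore at most three times that of $\{|t|\le N:yu(t)\in D\}$. Integrating over $y$ against $\bP_n$ for large $n$ gives $\bP(D_N)\le3\rho$.

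It remains to find an $N$ for which the open and closed set $E_N=Y_N(f)\smallsetminus D_N$ satisfies $\bP(E_N)\le2\rho$.

\smallskip
\emph{Step 2: shearing.} We claim that there is an $\epsilon>0$, independent of $N=q^{2j}$, such that
\begin{equation}\label{claim}
y,\,yg\in E_N\ \text{ and }\ g\in U(\epsilon)^{r-1}\times\{1\}\quad\Longrightarrow\quad|d^jgd^{-j}-1|\le C/N.
\end{equation}
Take $\epsilon<N_0^{-2}$, regard $g$ as a matrix with entries in $L^r$, and put
$$\xi(t)=(g_{11}-g_{22})t-g_{21}t^2,\qquad M(T)=\max\left(|g_{11}-g_{22}|\,T,\ |g_{21}|\,T^2\right).$$
Suppose that $M(N)\ge C$, and let $T$ be the least power of $q$ with $M(T)\ge C$. Then $N_0<T\le N$ and $M(T)<q^2C$. Since $|g_{21}|\le\epsilon$, it follows that $|g_{21}|\,T\le q(C\epsilon)^{1/2}$. For $|t|\le T$ and $|s|\le N_0$, formula (\ref{shear}) now gives
$$|u(-t-s)\,g\,u(t+s)-u(\xi(t))|\le qN_0(C\epsilon)^{1/2},\qquad|\xi(t)|\le q^2C.$$
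If $\epsilon$ is small enough in terms of $f$, $C$ and $N_0$, these two matrices lie in the same left coset of the stabilizer of $f$. As $y$ and $yg$ belong to $Y_N(f)$, we obtain
$$f_{\xi(t)}(yu(t+s))=f(ygu(t+s))-f(yu(t+s))=f(yg)-f(y).$$
The right side does not depend on $s$, so $yu(t)\in D$ whenever $|t|\le T$ and $\xi(t)\in\Xi$.

A non-zero polynomial of degree at most two over the residue field has at most two roots. Rescaling a coordinate of $\xi$ which realizes $M(T)$, we see that $|\xi(t)|=M(T)$ on a proportion at least $(q-2)/q\ge1/3$ of the ball $|t|\le T$. This ball is thus heavy for $y$, which contradicts $y\notin D_N$.

Hence $M(N)<C$. The off-diagonal entries $\varpi^{2j}g_{12}$ and $\varpi^{-2j}g_{21}$ of $d^jgd^{-j}$ then have norm at most $C/N$. So do $g_{11}-1$ and $g_{22}-1$, because $p$ is odd and $g_{11}^2-1=g_{11}(g_{11}-g_{22})+g_{12}g_{21}$. This proves (\ref{claim}).

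\smallskip
\emph{Step 3: counting.} The double coset $\Omega=U_0d^cU_0$ has volume $q^{2c}\vol(U_0)$. Choose $c$ so large that
\begin{equation}\label{big}
\rho\,\vol(\Omega)\ge\vol(\Gamma_r\backslash\cG)\cdot\#\bigl(X/U(\epsilon)^r\bigr).
\end{equation}
We make two observations about $\Omega$.

First, for fixed $N$ and large $n$, the proportion of $w\in\Omega$ with $zwd^{n-c}\in E_N$ equals $\bP_n(E_N)$. Indeed, $w=\kappa d^c\kappa'$ is uniformly distributed in $\Omega$ when $\kappa$ and $\kappa'$ are independent and uniform in $U_0$. Write $\kappa'=\kappa^+\kappa^-$, with $\kappa^+$ upper triangular and $\kappa^-$ lower unipotent. Then
$$wd^{n-c}=(\kappa\,d^c\kappa^+d^{-c})\cdot d^n\cdot(d^{c-n}\kappa^-d^{n-c}).$$
The first factor is uniform in $U_0$, and the last stabilizes $E_N$ when $n$ is large.

Second, the finite set $\Sigma=(\Gamma_r\cap\Omega\Omega^{-1})\smallsetminus\{1\}$ is disjoint from $\Gamma_1$. To see this, recall that matrices act on the vector space $K_\cP$. The multiplicative group $W=1+\varpi^kO_{K_\cP}$ is mapped into itself by $U_0$ and by $\varpi d$. So every element of $\Omega$ sends the vector $1$ into $\varpi^{-c}W$. It follows that $K_\cP\cap\Omega\Omega^{-1}\subset W\cap\cG\subset U_0$. Since $\Gamma_1\cap\Gamma_r\subset K_\cP$ and $\Gamma_r\cap U_0=\{1\}$, the assertion follows.

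Call $w\in\Omega$ \emph{bad} if
$$\Gamma_1\gamma wd^{n-c-j}\subset\Gamma_1wd^{n-c-j}U(C/N)\quad\text{for some }\gamma\in\Sigma.$$
By the second observation and Lemma \ref{apart}, we can fix $N=q^{2j}>C$ so that the bad elements have volume at most $\rho\,\vol(\Omega)$ for every $n\ge c+j$. Let $\Omega'$ be the set of $w\in\Omega$ which are not bad and satisfy $zwd^{n-c}\in E_N$. We claim that the map
$$\Omega'\to\Gamma_r\backslash\cG\times X/U(\epsilon)^r,\qquad w\mapsto\bigl(\Gamma_rw,\ zwd^{n-c}U(\epsilon)^r\bigr)$$
is injective. If $w\ne w'$ have the same image, then $w'=\gamma w$ with $\gamma\in\Sigma$, and $zw'd^{n-c}=zwd^{n-c}g$ with $g\in U(\epsilon)^{r-1}\times\{1\}$. Multiplying by $d^{-j}$ and using (\ref{claim}), we find that $w$ is bad, a contradiction.

By injectivity and (\ref{big}), $\vol(\Omega')\le\rho\,\vol(\Omega)$. The first observation now gives $\bP_n(E_N)\le2\rho$ for large $n$, as required.
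\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Let $U(\epsilon)$ fix every $f_i$, and let $U^-$ be its lower triangular subgroup. The Lie algebra of $K_\cP^1$ is spanned by $\omega-\bar\omega$, which is not lower triangular. Hence $K_\cP^1U^-$ is a neighbourhood of $1$ in $\cG$, and we may choose $U_0$ inside it. Suppose that $f$ vanishes on $zK_\cP^1d^n$ for infinitely many $n$. Since $d^{-n}U^-d^n\subset U^-$, it vanishes on $zU_0d^n$ for these $n$. Then $\bP(Y_N(f))=1$ for every $N$, which contradicts Proposition \ref{rare}.
\end{proof}

\section{Raising the Level}

Let $m\ge1$, and let $\mathbf{e}:\fo/\varpi^m\to E_l^*$ be an additive character which is non-trivial on $\varpi^{m-1}\fo$. For each $\cQ\mid\cD'$, let $\alpha_\cQ\in R_\cQ$ be an element whose reduced norm is a uniformizer. Define
$$\theta_m=\sum_{b\in\fo/\varpi^m}\mathbf{e}(b)\,u(b\varpi^{-m}).\theta,\qquad\theta_{m,\cD}=\prod_{\cQ\mid\cD'}\bigl(1+\chi_0(\sigma_\cQ)\alpha_\cQ\bigr).\theta_m.$$
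These are the functions of \cite[Sections 5 and 6]{hamieh}, where $\mathbf{e}(b)$ is written $\chi_1(\tau_b)$. For a given $m$, only finitely many functions arise as $\mathbf{e}$ and the $\alpha_\cQ$ vary. So the bound on $n$ in Theorem \ref{main} can be taken independent of these choices.

\begin{proposition}\label{nonconst}
For every $g\in\hat B^*$ there is a $t\in\hat K^*$ such that the function $h\mapsto\theta_{m,\cD}(thg)$ on $SL_2(L)$ is non-constant modulo $q^m\lambda^{\nu+1}$.
\end{proposition}
\begin{proof}
All functions in this proof are smooth functions from $B^*\backslash\hat B^*$ to $E_l/q^m\lambda^{\nu+1}$. By class field theory and the description of $\nrd(B^*)$,
$$Z:=B^*\hat K^*\hat B^1g=\{g'\in\hat B^*:\ \eta(\nrd\,g')=\eta(\nrd\,g)\}.$$
Say that a function is Eisenstein on a set if its restriction to that set is fixed by $\hat B^1$. Suppose that the proposition fails for $g$. By strong approximation, $\theta_{m,\cD}$ is then constant on each set $t\hat B^1g$, so it is Eisenstein on $Z$.

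Let $v_0$ be as in (\ref{unit}). We have the following.
\begin{enumerate}
\item[(A)] \emph{If $T_{v_0}\phi=a_{v_0}\phi$ and $\phi$ is Eisenstein on $Z$, then $\phi$ is Eisenstein.}
\end{enumerate}
Indeed, $v_0$ is inert, so the formula $\phi=a_{v_0}^{-1}T_{v_0}\phi$ expresses $\phi$ outside $Z$ through right translates of $\phi|_Z$, and $\hat B^1$ is a normal subgroup.

Put $Z'=\hat B^*$ if $v_0\ne\cP$, and $Z'=Z$ if $v_0=\cP$. Let $\cM$ be the module of all functions modulo those which are Eisenstein on $Z'$. The class of $\theta_{m,\cD}$ in $\cM$ is zero, by (A) if $v_0\neq\cP$. The groups $\hat B^1$ and $R_\cP^*$ and the element $w_\cP$ preserve $Z'$, because $v_0=\cP$ implies that $\delta=0$ and that $\eta$ is unramified at $\cP$. They therefore act on $\cM$.
\begin{enumerate}
\item[(B)] \emph{Let $B_v\simeq M_2(F_v)$, and let $\varpi_v$ be a uniformizer of $F_v$. A class in $\cM$ which is fixed by $\smat{1}{1/\varpi_v}{0}{1}$ and $\smat{1}{0}{1}{1}$ is zero.}
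\end{enumerate}
Indeed, the product of these matrices has non-integral trace, so by Lemma \ref{tits} the class is fixed by $SL_2(F_v)$. If $\phi$ represents it, then $h\mapsto(h.\phi-\phi)|_{Z'}$ is a homomorphism from this perfect group to an abelian group. So $\phi|_{Z'}$ is fixed by $SL_2(F_v)$, and then by $\hat B^1$, by strong approximation.

Let $\cQ\mid\cD'$, and write $\theta_{m,\cD}=\phi+\chi_0(\sigma_\cQ)\alpha_\cQ.\phi$, where $\phi$ is obtained by omitting the factor at $\cQ$. As $\phi$ is fixed by $R_\cQ^*$, its class is fixed by both $R_\cQ^1$ and $\alpha_\cQ R_\cQ^1\alpha_\cQ^{-1}$. In suitable coordinates $R_\cQ=M_2(O_{F_\cQ})$ and $\alpha_\cQ\in\diag(1,\varpi_\cQ)R_\cQ^*$, so the class of $\phi$ is zero by (B). Removing the primes $\cQ$ one at a time, we find that $\theta_m=0$ in $\cM$.

Now apply $\diag(a,1)$ and sum over $a\in(\fo/\varpi^m)^*$. The sum $\sum_a\mathbf{e}(ab)$ equals $q^m-q^{m-1}$ if $b=0$, equals $-q^{m-1}$ for the other $b\in\varpi^{m-1}\fo/\varpi^m\fo$, and vanishes otherwise. Hence
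$$q^m\theta=q^{m-1}\sum_{b\in\fo/\varpi}u(b/\varpi).\theta\quad\text{in }\cM.$$
If $\delta\ge2$, the right side is zero by (\ref{new}). If $\delta\le1$, we see that the class of $q^m\theta$ is fixed by $u(\varpi^{-1}\fo)$. By (\ref{new}) it is also fixed by $w_\cP u(\varpi^{-\delta})w_\cP^{-1}=\smat{1}{0}{1}{1}$, so it is zero by (B). In both cases (A) shows that $q^m\theta$ is Eisenstein modulo $q^m\lambda^{\nu+1}$. This contradicts the definition of $\nu$.
\end{proof}

\section{The Valuation of the Gross-Zagier Sums}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{shape}, $g=t_0d^jb$ with $t_0\in\hat K^*$ and $b\in\mathcal{B}$, and $j$ tends to infinity with $n$. Since $\mathcal{B}$ is compact, there are only finitely many translates $\phi=b.\theta_{m,\cD}$, and we may treat them one at a time.

By Proposition \ref{nonconst}, there is a $t_1\in\hat K^*$, depending only on $\phi$, such that the functions
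$$f_\tau(h)=\chi_0(\tau)\phi(\tilde\tau t_1h)\bmod q^m\lambda^{\nu+1}\qquad(\tau\in\cR)$$
on $SL_2(L)$ are not all constant. By Lemma \ref{lattices}, they satisfy the hypotheses of Theorem \ref{indep}. For $j\gg0$ we obtain a $t_2\in K_\cP^1$ with $\sum_\tau f_\tau(t_2d^j)\ne0$. Take $t=t_1t_2t_0^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $p^m$ be the number of $p$-power roots of unity in $E_l$, and let $Z(n,m)$ be the kernel of $G(n)\to G(n-m)$. We first describe $Z(n,m)$ and $G_1/G_2$. Since $O_K^*/O_F^*$ is finite, we have $O_n^*=O_F^*$ for large $n$. It follows that, for large $n$, the map
$$b\mapsto\tau_b=[1+b\varpi^{n-m}\omega]$$
is an isomorphism from $\fo/\varpi^m$ onto $Z(n,m)$. It also follows that
$$G(\infty)/G_2=\hat K^*\Big/K^*\hat F^*\prod_{v\ne\cP}O_{K_v}^*.$$
As $K\cap L=F$ in $K_\cP$, the ideles with trivial $\cP$-component have image $\bigoplus_{v\ne\cP}K_v^*/F_v^*O_{K_v}^*$ in this group. The summand at $v$ is $\mathbb{Z}$, $0$ or $\mathbb{Z}/2$ according as $v$ is split, inert or ramified. Taking torsion, we see that the $\sigma_\cQ$ form an $\mathbb{F}_2$-basis of $G_1/G_2$.

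Next we compute the trace. Write $G(\infty)=G_0\times\mathbb{Z}_p$. For large $n$, the group $G(n)$ is the product of $G_0$ and a cyclic $p$-group, whose subgroup of order $p^m$ is $Z(n,m)$. The primitive character $\chi$ is faithful on this cyclic group. The extension $E_l[\chi]/E_l$ is unramified and its degree $\Delta$ is a power of $p$, hence a unit. A $p$-power root of unity outside $E_l$ has trace zero, because its conjugates form a coset of a non-trivial group of roots of unity. Therefore
$$\Tr(\mathrm{a}(y,\chi))=\Delta\sum_{\sigma\in G_0/G_2}\ \sum_{b\in\fo/\varpi^m}\chi_0(\sigma)\chi(\tau_b)\,\theta(\sigma\tau_b.y).$$

Write $x=[g]$ with $g_\cP\in K_\cP^*\diag(\varpi^n,1)$, and let $y=[tg]$ with $t\in\hat K^*$. For large $n$,
$$g_\cP^{-1}(1+b\varpi^{n-m}\omega)g_\cP=\begin{pmatrix}1+b\varpi^{n-m}(\omega+\bar\omega)&b\varpi^{-m}\\-b\varpi^{2n-m}\omega\bar\omega&1\end{pmatrix}\in u(b\varpi^{-m})R_\cP^*.$$
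So the sum over $b$ replaces $\theta$ by $\theta_m$, with $\mathbf{e}(b)=\chi(\tau_b)$. For $\cQ\mid\cD'$, let $\beta_\cQ$ be a uniformizer of $K_\cQ$ and put $\alpha_\cQ=g_\cQ^{-1}\beta_\cQ g_\cQ$. This lies in $R_\cQ$, because $1+\beta_\cQ\in g_\cQ R_\cQ^*g_\cQ^{-1}$. Since $\beta_\cQ tg=tg\alpha_\cQ$, the sum over $G_1/G_2$ replaces $\theta_m$ by $\theta_{m,\cD}$. Thus
$$\Tr(\mathrm{a}(y,\chi))=\Delta\sum_{\tau\in\cR}\chi_0(\tau)\,\theta_{m,\cD}(\tilde\tau tg).$$
By Theorem \ref{main} with $H'=H$, this has valuation at most $\nu$ for some $t$.

On the other hand, $\theta$ is Eisenstein modulo $\lambda^\nu$, so $\theta_m\equiv\sum_b\mathbf{e}(b)\theta=0\bmod\lambda^\nu$. Summing over the cosets of $Z(n,m)$ expresses $\mathrm{a}(x,\chi)$ as an integral combination of values of $\theta_m$, so its valuation is at least $\nu$. Since $\mathrm{a}(\sigma.x,\chi)=\chi(\sigma)^{-1}\mathrm{a}(x,\chi)$, we conclude that
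\[
\nu\le\ord_\lambda\mathrm{a}(x,\chi)=\ord_\lambda\mathrm{a}(y,\chi)\le\ord_\lambda\Tr(\mathrm{a}(y,\chi))\le\nu.\qedhere
\]
\end{proof}

\begin{remark}
Applying Corollary \ref{cor} to $\chi$ and $\chi^{-1}$ gives
$$\ord_\lambda\bigl(\mathrm{a}(x,\chi)\,\mathrm{a}(x,\chi^{-1})\bigr)=2\nu\le2(\mu-1).$$
This product is the quantity which \cite[Sections 4 and 7]{hamieh} identifies with a normalized value $L(\pi,\chi,\frac12)$, by means of an explicit Waldspurger formula. That formula plays no part in the proofs above.
\end{remark}

\end{document}
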